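\documentclass[11pt,preprint,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ind}{\operatorname{ind}}
\begin{document}
\begin{frontmatter}
\title{A short proof of the multiplicity of closed characteristics on compact convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
L. Liu and L. Wu proved that a compact convex $C^2$ hypersurface in $\R^{2n}$ carries at least $[\frac{3n}{4}]$ closed characteristics if it is invariant under a suitable symplectic matrix $P$ of finite order. We give a short proof of this theorem which makes no use of the symmetry and yields $n$ closed characteristics. For smooth hypersurfaces the bound $n$ was obtained by \c{C}ineli, Ginzburg and G\"urel with Floer theory. Our proof uses only Clarke's dual action and classical Morse theory. Its key point is that the Fadell--Rabinowitz index of the sublevel sets increases on every interval longer than the least period. As a result, index computations are needed only for the shortest closed characteristics, and there they are elementary.
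\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\mathcal{H}(2n)$ be the set of compact $C^2$ hypersurfaces in $\R^{2n}$ that bound a convex neighbourhood of $0$. As in \cite{LLZ,LW}, convexity includes non-vanishing Gaussian curvature; in \cite[Section 3]{LW} this is the condition $H_\alpha''>0$. A closed characteristic on $\Sigma\in\mathcal{H}(2n)$ is a solution $(\tau,x)$ of
\begin{equation}\label{problem}
\dot x(t)=JN_\Sigma(x(t)),\qquad x(t)\in\Sigma,\qquad x(\tau)=x(0),\quad \tau>0,
\end{equation}
where $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$ and $N_\Sigma$ is the outward unit normal. It is prime if $\tau$ is its minimal period. Two closed characteristics are geometrically distinct if their images differ, and $\hat{\mathcal{J}}(\Sigma)$ denotes the set of these images.

Rabinowitz \cite{Rab} and Weinstein \cite{Wei} showed in 1978 that $\hat{\mathcal{J}}(\Sigma)$ is never empty. For $n\ge2$, a second closed characteristic was found by Ekeland--Lassoued \cite{EL}, Ekeland--Hofer \cite{EH} and Szulkin \cite{Szu}. With their common index jump theorem, Long and Zhu \cite{LZ} reached
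\[
{}^\#\hat{\mathcal{J}}(\Sigma)\ge[n/2]+1,
\]
where $[a]$ is the integer part of $a$. The conjectured bound $n$ was established for $n=3$ in \cite{WHL} and for $n=4$ in \cite{Wang}. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} then proved it in every dimension for smooth hypersurfaces, and more generally for smooth dynamically convex ones. They use filtered symplectic homology, the Smith inequality and an index recurrence theorem.

Symmetric hypersurfaces have their own line of results. C. Liu, Long and Zhu \cite{LLZ} proved that
\[
{}^\#\hat{\mathcal{J}}(\Sigma)\ge n\qquad\text{if }\Sigma=-\Sigma .
\]
L. Liu and Wu \cite{LW} adapted their method to the condition $\Sigma=P\Sigma$ and obtained Theorem \ref{thm1} below. A later paper of H. Liu \cite{HL} gives the bound $n$ when $P$ is symplectic and orthogonal and generates a non-trivial finite group acting freely on $\Sigma$. These proofs all combine the common index jump theorem with estimates for the splitting numbers of symmetric orbits.

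Our aim is a simpler proof of the theorem of Liu and Wu. We write $R(\theta)$ for the rotation of $\R^2$ by the angle $\theta$, and $\diamond$ for the symplectic direct sum.

\begin{thm}[{\cite[Theorem 1.1]{LW}}]\label{thm1}
Let $P\in\mathrm{Sp}(2n)$ be similar to $R(-\theta)^{\diamond(n-[\frac n2])}\diamond R(\theta)^{\diamond[\frac n2]}$, where $\frac{\theta}{2\pi}\notin\Z$ and $e^{\sqrt{-1}m\theta}=1$ for some integer $m>1$. If $\Sigma\in\mathcal{H}(2n)$ and $P\Sigma=\Sigma$, then
\[
{}^\#\hat{\mathcal{J}}(\Sigma)\ge\Big[\frac{3n}{4}\Big].
\]
\end{thm}

The symmetry plays no role in our argument, which proves the following stronger statement in the same $C^2$ class.

\begin{thm}\label{thm2}
${}^\#\hat{\mathcal{J}}(\Sigma)\ge n$ for every $\Sigma\in\mathcal{H}(2n)$.
\end{thm}

Here is the idea. Suppose that there are finitely many prime closed characteristics, and normalize the least period to be $1$. By concatenating loops we see that the Fadell--Rabinowitz index of the sublevel sets of the dual action jumps in every interval longer than $1$. Choose an integer $k$ that is close to a multiple of every prime period. Then the index must jump at $k-1$ and at $k+1$, where the only critical points are iterates of shortest closed characteristics. The shortest ones are minimizers, so each of these two jumps occurs in a degree equal to a Morse index. The two Morse indices differ by at least $2n+2$. This forces $n$ further jumps near $k$, and each prime closed characteristic accounts for at most one of them.

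\begin{rem}\upshape
For smooth $\Sigma$, Theorem \ref{thm2} is contained in \cite[Theorem A]{CGG}, so our contribution is the proof. The variational setting is that of Ekeland and Hofer \cite{EH}. The use of a simultaneous return of all orbits goes back to Long and Zhu \cite{LZ}. The closest earlier argument is \cite{CGG}, where iterates on the two sides of such a return are compared, and where a bound on the length of bars in symplectic homology is an essential input. That bound is due to Ginzburg and Shon \cite{GS}, and Lemma \ref{cone} is an elementary counterpart of it for the dual action.

The simplification comes from using this bound with its \emph{sharp} constant, the least period. We then need no Floer or Smith theory, no Maslov-type index, no splitting numbers or normal forms, and no common index jump theorem. We quote only textbook facts: the deformation lemmas and the shifting theorem of Morse theory, the Gysin sequence, and Dirichlet's approximation theorem.
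\end{rem}

Section 2 recalls the dual action and the Morse theory that we need. Section 3 shows how the shortest closed characteristics control the jumps of the index. In Section 4 we compute the Morse indices of their iterates and prove the theorems.

\section{Known properties}

The material of this section is classical; see \cite{Cla,Eke,EH} and the summary in \cite[Section 2]{BBLM}. We include the arguments, since $\Sigma$ is only $C^2$.

Let $H$ be the positively $2$-homogeneous function that equals a constant $\lambda>0$ on $\Sigma$. It is $C^2$ with $H''>0$ away from $0$. After a change of time, \eqref{problem} becomes
\[
\dot x=JH'(x),\qquad x(t)\in\Sigma,\qquad x(\tau)=x(0).
\]
We use this parametrization from now on, and call every such $\tau>0$, minimal or not, a \emph{period}. The Legendre transform $G$ of $H$ is positively $2$-homogeneous, with $G'=(H')^{-1}$. Away from $0$ it is $C^2$, with $G''(H'(x))=H''(x)^{-1}$ and $\kappa I\le G''\le\kappa^{-1}I$ for some $\kappa>0$.

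The circle $S^1=\R/\Z$ acts by time shift on
\[
E=\Big\{u\in L^2(S^1,\R^{2n}):\int_0^1u\,dt=0\Big\}.
\]
Let $Ku\in E$ be the primitive of $Ju$ with mean zero. On $E_p=\{e^{2\pi pJt}\xi:\xi\in\R^{2n}\}$, $p\in\Z\setminus\{0\}$, the operator $K$ is multiplication by $\frac1{2\pi p}$. For $\tau\ge0$ put
\[
A(u)=\frac12\int_0^1Ku\cdot u\,dt,\qquad
\Phi_\tau(u)=\int_0^1G(u)\,dt-\tau A(u),\qquad
\Lambda_\tau=\{u\in E:\Phi_\tau(u)<0\}.
\]
The sets $\Lambda_\tau$ are open invariant cones, and they increase with $\tau$.

For $\tau>0$, the equation $\Phi_\tau'(u)=0$ says that $G'(u)-\tau Ku$ is constant, that is, $z=G'(u)$ solves $\dot z=\tau JH'(z)$. Hence the non-zero critical points of $\Phi_\tau$ are the positive multiples of the loops $u_x(t)=H'(x(\tau t))$, where $(\tau,x)$ is a closed characteristic. By homogeneity, $\Phi_\tau(u_x)=0$. The second variation at $u_x$ is
\begin{equation}\label{Q}
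Q(h)=\int_0^1\big(H''(x(\tau t))^{-1}h\cdot h-\tau Kh\cdot h\big)\,dt,\qquad h\in E,
\end{equation}
and we denote its Morse index by $i(\tau,x)$.

The next proposition is the finite-dimensional reduction of \cite{EH}.

\begin{pro}\label{reduction}
For every $b>0$ there are a finite-dimensional invariant subspace $F\subset E$, an open invariant subset $M$ of its unit sphere, and an invariant $C^1$ function $\psi:M\to(0,b)$ with the following properties. Write $u_F$ for the orthogonal projection of $u$ to $F$, put $\pi(u)=u_F/\|u_F\|$, and let $0<\tau<b$.

(1) The set $\{\psi\le\tau\}$ is compact, and $\pi$ is an equivariant homotopy equivalence from $\Lambda_\tau$ to $M_\tau=\{\psi<\tau\}$.

(2) The critical points of $\psi$ at level $\tau$ are the points $v=\pi(u_x)$, where $(\tau,x)$ is a closed characteristic. Near $v$ the function $\psi$ is $C^2$. Its Hessian at $v$ has index $i(\tau,x)$, and its null space is contained in $(\ker Q)_F$.

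(3) If $v\in M$ is fixed by $\Z_l\subset S^1$, then $\psi(v)\ge l\min\psi$.
\end{pro}

\begin{proof}
Take $F=E_1\oplus\dots\oplus E_L$ with $L\ge b/(\pi\kappa)$. For $0\le\tau\le b$, the functional $\Phi_\tau$ has Lipschitz gradient and is uniformly convex along $F^\perp\subset E$. So for $v\in F$ it has a unique minimizer $u(\tau,v)$ on $v+F^\perp$. This minimizer is continuous in $(\tau,v)$, and equivariant and positively homogeneous in $v$. The minimum value $\phi(\tau,v)$ is $C^1$, with
\begin{equation}\label{dphi}
\partial_\tau\phi=-A(u(\tau,v)),\qquad \nabla_v\phi=\nabla\Phi_\tau(u(\tau,v)).
\end{equation}
For $v\ne0$ we have $\phi(0,v)>0$, and $\partial_\tau\phi<0$ wherever $\phi\le0$. Hence $\phi(\psi(v),v)=0$ defines a $C^1$ function $\psi$ on $M=\{v\in F:\|v\|=1,\ \phi(b,v)<0\}$, and $\phi(\tau,v)$ has the sign of $\psi(v)-\tau$.

(1) The set $\{\psi\le\tau\}=\{\|v\|=1,\ \phi(\tau,v)\le0\}$ is compact. Since $\phi(\tau,0)=0$, we have $u_F\ne0$ on $\Lambda_\tau$. Move $u\in\Lambda_\tau$ along a segment to $u(\tau,u_F)$, and then rescale it to $u(\tau,\pi(u))$. By convexity, this is an equivariant deformation retraction of $\Lambda_\tau$ onto the graph $\{u(\tau,v):v\in M_\tau\}$.

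(2) By Euler's identity, $\langle\nabla_v\phi,v\rangle=2\phi$. So $v$ is critical for $\psi$ at level $\tau$ exactly when $\nabla_v\phi(\tau,v)=0$, that is, when $u=u(\tau,v)$ is critical for $\Phi_\tau$. By convexity, every critical point $u$ of $\Phi_\tau$ equals $u(\tau,u_F)$. This gives the first assertion.

Such a $u$ is continuous and nowhere zero, so composition with $G'$ is a $C^1$ map near $u$ in the uniform norm. Let $\Pi$ be the orthogonal projection of $L^2$ onto $F^\perp$. The minimizer is characterized by $\Pi(G'(u)-\tau Ku)=0$. The linearization $h\mapsto\Pi(G''(u)h-\tau Kh)$ is invertible on $F^\perp$, because $Q$ is coercive there. It is also invertible on $F^\perp\cap C^0$, because $h$ is continuous whenever its image is. By the implicit function theorem, $u(\cdot,\cdot)$ is $C^1$ near $(\tau,v)$. By \eqref{dphi}, $\phi$ and $\psi$ are then $C^2$ near these points, and
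\[
A(u)\,\psi''(v)(\xi,\xi)=\partial_v^2\phi(\tau,v)(\xi,\xi)=\min_{h\in F^\perp}Q(\xi+h),\qquad \xi\in T_vM .
\]
As a form on $F$, the right side has the same index as $Q$, and its null space is $(\ker Q)_F$. This null space contains $v$, so restricting to $T_vM$ does not change the index.

(3) Let $\tau=\psi(v)$. By equivariance, $u(\tau,v)(t)=w(lt)$ for some non-zero $w\in E$. Then $\Phi_{\tau/l}(w)=\Phi_\tau(u(\tau,v))=0$. Hence $w\in\Lambda_s$ for all $s>\tau/l$, and (1) gives $\min\psi\le\tau/l$.
\end{proof}

We always take $b$ larger than the periods under consideration. Since $\Lambda_\tau\neq\emptyset$ for large $\tau$, there is a least period, namely $\min\psi$. We choose $\lambda$ so that \emph{the least period is $1$}. Thus $\Lambda_\tau\ne\emptyset$ if and only if $\tau>1$. A closed characteristic $(1,y)$ will be called \emph{shortest}, and $y^l=(l,y)$ denotes its $l$-th iterate. A shortest closed characteristic minimizes $\psi$, so $i(y^1)=0$.

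For the rest of the paper we assume that $r={}^\#\hat{\mathcal{J}}(\Sigma)$ is finite, as there is otherwise nothing to prove. Then the periods form a discrete set, and $\psi$ has finitely many critical circles.

All cohomology has rational coefficients. Let $e\in\HH^2(BS^1)$ be the Euler class. The Fadell--Rabinowitz index \cite{FR} of $\Lambda_\tau$ is
\[
\ind(\tau)=\min\{k\ge0: e^k=0\text{ in }\HH^*_{S^1}(\Lambda_\tau)\}.
\]
It is non-decreasing in $\tau$. It is finite, because $\Lambda_\tau$ maps equivariantly to the unit sphere of $F$, on which $e$ is nilpotent. We write $\ind(c\pm0)$ for its one-sided limits, and say that it \emph{jumps} at $c$ if they differ.

The critical groups of a function $f$ at an isolated critical point $v$ are
\[
C^q(f,v)=\HH^q\big(\{f\le f(v)\},\{f\le f(v)\}\setminus\{v\}\big).
\]
For $v\in M$, let $S_v$ be a slice at $v$, that is, the exponential image of a small ball in the normal space of the circle $S^1\cdot v$.

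\begin{pro}\label{LS}
(1) The function $\ind$ is constant on every interval that contains no period, and $\ind(c+0)\le\ind(c-0)+1$ for every period $c$.

(2) If $\ind$ jumps at $c$, then $C^{2\ind(c-0)}(\psi|_{S_v},v)\ne0$ for some critical point $v$ of $\psi$ at level $c$.
\end{pro}

\begin{proof}
By Proposition \ref{reduction}(1) we may replace $\Lambda_\tau$ by $M_\tau$ and use equivariant Morse theory \cite[Chapter I, Section 7]{Chang}. The equivariant homotopy type of $M_\tau$ changes only at critical values. Let $c$ be one, let $k=\ind(c-0)$, and let $\epsilon>0$ be small. By the deformation lemma, $M_{c+\epsilon}$ deforms equivariantly into $M_{c-\epsilon}\cup U$, where $U$ is a tubular neighbourhood of the critical circles at level $c$. Stabilizers are finite, so $e=0$ on $U$. Hence $e^{k+1}=0$ on $M_{c+\epsilon}$, which proves (1).

If $\ind$ jumps at $c$, then $e^k$ vanishes on $M_{c-\epsilon}$ but not on $M_{c+\epsilon}$. So $\HH^{2k}_{S^1}(M_{c+\epsilon},M_{c-\epsilon})\ne0$. By deformation and excision, this group is the direct sum, over the critical circles $S^1\cdot v$ at level $c$, of the parts of $C^{2k}(\psi|_{S_v},v)$ fixed by the stabilizer of $v$. This proves (2).
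\end{proof}

Finally, we quote a special case of the shifting theorem of Gromoll and Meyer \cite{GM1}. For $C^2$ functions, see \cite[Theorems 8.3 and 8.4]{MW}.

\begin{lem}\label{shift}
Let $f$ be $C^2$ near an isolated critical point $0\in\R^d$, whose Hessian has index $i$ and null space $Z$. Let $g:Z\to Z^\perp$ be the unique continuous germ with $g(0)=0$ and $\nabla f(z+g(z))\in Z$. If $z\mapsto f(z+g(z))$ has a local minimum at $0$, then $C^q(f,0)=0$ for all $q\ne i$.
\end{lem}

\section{Special properties of the shortest closed characteristics}

We first show that the least period bounds the distance between jumps of $\ind$. The homotopy in the next lemma is not equivariant.

\begin{lem}\label{cone}
For $\tau>0$ and $s>1$, the inclusion $\Lambda_\tau\to\Lambda_{\tau+s}$ is null-homotopic.
\end{lem}

\begin{proof}
For $u\in E$ and an interval $I=[a,a+\rho]\subset[0,1]$, define $u_I\in E$ by $u_I(t)=u(\frac{t-a}{\rho})$ on $I$ and $u_I=0$ elsewhere. The form $A(u_I)$ can be computed with any primitive of $Ju_I$, in particular with the one that vanishes outside $I$. Therefore
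\[
\Phi_T(u_I)=\rho\,\Phi_{\rho T}(u),\qquad \Phi_T(u_I+w_{I'})=\Phi_T(u_I)+\Phi_T(w_{I'})
\]
whenever $I$ and $I'$ have disjoint interiors.

Put $T=\tau+s$ and $a=\tau/T$. Since $s>1$, we can fix some $w\in\Lambda_s$. Given $u\in\Lambda_\tau$, first follow $u_{[0,\rho]}$ as $\rho$ decreases from $1$ to $a$. This path stays in $\Lambda_T$, because $\rho T\ge\tau$. Then follow the segment from $u_{[0,a]}$ to $w_{[a,1]}$. It also stays in $\Lambda_T$, because
\[
\Phi_T\big((1-\mu)u_{[0,a]}+\mu w_{[a,1]}\big)=(1-\mu)^2a\,\Phi_\tau(u)+\mu^2(1-a)\,\Phi_s(w)<0
\]
for $0\le\mu\le1$. Both homotopies are continuous in $L^2$, and the end point does not depend on $u$.
\end{proof}

\begin{pro}\label{gap}
If $\tau>0$ and $s>1$, then $\ind(\tau+s)>\ind(\tau)$.
\end{pro}

\begin{proof}
Let $k=\ind(\tau+s)$. Then $k\ge1$, as $\Lambda_{\tau+s}\neq\emptyset$. The Gysin sequence
\[
\HH^{2k-1}(\Lambda_{\tau+s})\longrightarrow\HH^{2k-2}_{S^1}(\Lambda_{\tau+s})\stackrel{\cup e}{\longrightarrow}\HH^{2k}_{S^1}(\Lambda_{\tau+s})
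\]
shows that $e^{k-1}$ is the image of an ordinary cohomology class of degree $2k-1>0$. By Lemma \ref{cone}, that class restricts to zero on $\Lambda_\tau$. By naturality of the Gysin sequence, so does $e^{k-1}$.
\end{proof}

Next we identify the degree of a jump caused by shortest closed characteristics. The Floquet multipliers of $(1,y)$ are the eigenvalues of the time-one map of
\begin{equation}\label{lin}
\dot\xi=JB(t)\xi,\qquad B(t)=H''(y(t)).
\end{equation}
Let $\Theta$ be the finite set of all $\theta\in(0,1)$ such that $e^{2\pi\sqrt{-1}\theta}$ is a multiplier of some shortest closed characteristic. Call a positive integer $l$ \emph{admissible} if $l\theta\notin\Z$ for all $\theta\in\Theta$. In that case every $l$-periodic solution of \eqref{lin} is $1$-periodic. The following proof uses the iteration argument of Gromoll and Meyer \cite{GM2}.

\begin{pro}\label{degree}
Let $l$ be admissible, and suppose that every closed characteristic of period $l$ is the $l$-th iterate of a shortest one. If $\ind$ jumps at $l$, then
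\[
2\ind(l-0)=i(y^l)
\]
for some shortest closed characteristic $y$.
\end{pro}

\begin{proof}
Let $v$ be given by Proposition \ref{LS}(2). It corresponds to some $y^l$ with $y$ shortest, so it is fixed by $\Z_l$. Identify $S_v$ with a Euclidean ball centred at $v=0$, on which $\Z_l$ acts orthogonally, and put $f=\psi|_{S_v}$. Since $\psi$ is invariant, $0$ is an isolated critical point of $f$. By Proposition \ref{reduction}(2), its index is $i(y^l)$ and its null space $Z$ lies in $(\ker Q)_F$.

By \eqref{Q}, every $h\in\ker Q$ has the form $h(t)=B(lt)\xi(lt)$, where $\xi$ is an $l$-periodic solution of \eqref{lin}. As $l$ is admissible, $\xi$ is $1$-periodic. So $\Z_l$ fixes $Z$ pointwise. The germ $g$ of Lemma \ref{shift} is equivariant by uniqueness, so $\Z_l$ also fixes every point $z+g(z)$. Proposition \ref{reduction}(3) now gives $f(z+g(z))\ge l=f(0)$. By Lemma \ref{shift}, $C^q(f,0)$ can be non-zero only for $q=i(y^l)$.
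\end{proof}

\section{Iteration of the Morse index and the proof of the main theorem}

We need Bott's iteration formula \cite{Bott}, in the form given to it by Ekeland \cite[Section I.5]{Eke}. Here is a direct proof of the three facts that we use.

\begin{lem}\label{bott}
For every shortest closed characteristic $y$ there is a $1$-periodic function $i_y:\R\to\Z_{\ge0}$ such that

(1) $i(y^l)=\sum_{p=0}^{l-1}i_y(p/l)$ for all $l\geq1$, and in particular $i_y(0)=0$;

(2) $i_y$ is constant on each component of $(0,1)\setminus\Theta$;

(3) $i_y(\theta)\ge n+1$ for all sufficiently small $\theta\ne0$.
\end{lem}

\begin{proof}
Put $D=-J\frac d{dt}$, $\Gamma=-2\pi\sqrt{-1}J$ and $D_\theta=D+\theta\Gamma$. Then $D(e^{2\pi\sqrt{-1}\theta t}\eta)=e^{2\pi\sqrt{-1}\theta t}D_\theta\eta$, and \eqref{lin} reads $D\xi=B\xi$. Let $i_y(\theta)$ be the index of the Hermitian form
\[
q_\theta(\eta)=\int_0^1\big(\langle B^{-1}D_\theta\eta,D_\theta\eta\rangle-\langle D_\theta\eta,\eta\rangle\big)\,dt,\qquad\eta\in W^{1,2}(S^1,\C^{2n}).
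\]
This form is a compact perturbation of a coercive one, and it is norm-continuous in $\theta$. So its index is finite, and is locally constant wherever $q_\theta$ is non-degenerate. Multiplication by $e^{2\pi\sqrt{-1}t}$ shows that $i_y$ is $1$-periodic.

(1) Every $h$ in the complexification of $E$ can be written as $h(t)=(D\xi)(lt)$ with $\xi$ of period $l$. Decompose $\xi=\sum_{p=0}^{l-1}e^{2\pi\sqrt{-1}pt/l}\eta_p$, where the $\eta_p$ have period $1$. Since $B$ has period $1$, the cross terms integrate to zero, and the form \eqref{Q} of $y^l$ becomes
\[
Q(h)=\frac1l\int_0^l\big(\langle B^{-1}D\xi,D\xi\rangle-\langle D\xi,\xi\rangle\big)\,dt=\sum_{p=0}^{l-1}q_{p/l}(\eta_p).
\]
Pulling back a form by a linear surjection does not change its index, so (1) follows.

(2) For $0<\theta<1$ the operator $D_\theta:W^{1,2}\to L^2$ is invertible. A null vector $\eta\ne0$ of $q_\theta$ therefore satisfies $D_\theta\eta=B\eta$. Then $e^{2\pi\sqrt{-1}\theta t}\eta$ solves \eqref{lin}, and so $\theta\in\Theta$.

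(3) Both $y$ and $\dot y$ solve \eqref{lin}, the first because $H''(y)y=H'(y)$. Let $\eta=w+c$ with $w\in\mathrm{span}_\C(y,\dot y)$ and $c\in\C^{2n}$. Using $D\eta=Dw=Bw$ and $\int_0^1Dw\,dt=0$, we find
\begin{align*}
q_\theta(\eta)&=\theta\int_0^1\big(2\,\mathrm{Re}\langle\Gamma\eta,w\rangle-\langle\Gamma\eta,\eta\rangle\big)\,dt+O(\theta^2)\\
&=\theta\Big(\int_0^1\langle\Gamma w,w\rangle\,dt-\langle\Gamma c,c\rangle\Big)+O(\theta^2).
\end{align*}
The form $\langle\Gamma c,c\rangle$ has signature $(n,n)$. In the basis $y,\dot y$, the form $\int_0^1\langle\Gamma w,w\rangle\,dt$ has zero diagonal entries. Its other entries are non-zero, because $Jy\cdot\dot y=2H(y)>0$, so its signature is $(1,1)$. Thus the coefficient of $\theta$ has signature $(n+1,n+1)$, and (3) holds for both signs of $\theta$.
\end{proof}

Put $\hat i(y)=\int_0^1i_y(\theta)\,d\theta$ and $d(y)=i_y(0+0)+i_y(1-0)$. By Lemma \ref{bott}(3),
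\begin{equation}\label{d}
d(y)\ge2n+2.
\end{equation}
The next lemma is all that we need of index recurrence.

\begin{lem}\label{count}
There is $\delta>0$ with the following property. If $k\ge2$ is an integer and $\mathrm{dist}(k\theta,\Z)<\delta$ for all $\theta\in\Theta$, then $k-1$ and $k+1$ are admissible, and every shortest closed characteristic $y$ satisfies
\[
|i(y^{k+1})-k\hat i(y)|<\tfrac12,\qquad i(y^{k+1})-i(y^{k-1})=d(y).
\]
\end{lem}

\begin{proof}
Write $\Theta\cup\{0,1\}=\{0=\theta_0<\theta_1<\dots<\theta_s=1\}$, and take $\delta<\min(\theta_1,1-\theta_{s-1})$. Choose integers $p_a$ with $|k\theta_a-p_a|<\delta$, so that $p_0=0$ and $p_s=k$. For $0<a<s$ we have
\[
p_a-1<(k-1)\theta_a<p_a<(k+1)\theta_a<p_a+1 .
\]
Hence $k\pm1$ are admissible. Moreover, the interval $(\theta_{a-1},\theta_a)$ contains exactly $p_a-p_{a-1}$ multiples of $\frac1{k+1}$, for $1\le a\le s$. The count for multiples of $\frac1{k-1}$ is the same, except that one is lost in the first interval and one in the last (two are lost if $s=1$). Let $m_a$ be the value of $i_y$ on $(\theta_{a-1},\theta_a)$. Lemma \ref{bott}(1) gives
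\[
i(y^{k+1})=\sum_{a=1}^sm_a(p_a-p_{a-1}),\qquad i(y^{k-1})=i(y^{k+1})-m_1-m_s .
\]
Here $m_1+m_s=d(y)$, and the sum differs from $k\hat i(y)$ by at most $2\delta\sum_am_a$. There are finitely many $y$, so this is less than $\frac12$ for all of them when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(\tau_j,x_j)$, $1\le j\le r$, be the prime closed characteristics. Choose $\epsilon>0$ so that no period lies in $(1,1+3\epsilon]$; in particular $3\epsilon<1$. By Dirichlet's theorem, there are arbitrarily large integers $k$ that satisfy the hypothesis of Lemma \ref{count} and also
\[
|k-k_j\tau_j|<\epsilon,\qquad 1\le j\le r,
\]
for suitable integers $k_j$.

\textbf{Step 1}: \emph{A closed characteristic with period in $[k-1-2\epsilon,k+1+2\epsilon]$ is either one of the $(k_j\tau_j,x_j)$, or is $y^{k\pm1}$ with $y$ shortest.}

Let it be $(l\tau_j,x_j)$ with $l\ne k_j$. Then $|l-k_j|\tau_j$ is a period smaller than $1+3\epsilon$, so it equals $1$. Hence $\tau_j=1$, $k_j=k$ and $l=k\pm1$.

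\textbf{Step 2}: \emph{There are shortest closed characteristics $y$ and $z$ with}
\begin{equation}\label{upper}
0\le i(z^{k+1})-i(y^{k-1})\le2r+2 .
\end{equation}

The intervals $[k-1-2\epsilon,k-\epsilon]$ and $[k+\epsilon,k+1+2\epsilon]$ are longer than $1$, so $\ind$ increases on each of them by Proposition \ref{gap}. By Step 1, the only periods in them are $k-1$ and $k+1$, respectively. Thus $\ind$ jumps at both points. Proposition \ref{degree} applies there, and gives $y$ and $z$ with
\[
i(y^{k-1})=2\ind(k-1-0),\qquad i(z^{k+1})=2\ind(k+1-0).
\]
By Step 1 again, $[k-1,k+1)$ contains at most $r+1$ periods. So \eqref{upper} follows from Proposition \ref{LS}(1).

\textbf{Step 3}: \emph{For large $k$, we have $i(z^{k+1})=i(y^{k+1})$.}

By Lemma \ref{count} and \eqref{upper},
\[
k\,|\hat i(z)-\hat i(y)|\le|i(z^{k+1})-i(y^{k+1})|+1\le2r+3+d(y).
\]
The pair $(y,z)$ ranges over a finite set, so $\hat i(z)=\hat i(y)$ once $k$ is large. The integers $i(z^{k+1})$ and $i(y^{k+1})$ then lie at distance less than $\frac12$ from the same number, and so they are equal.

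Combining \eqref{upper}, Step 3, Lemma \ref{count} and \eqref{d}, we obtain
\[
2r+2\ge i(y^{k+1})-i(y^{k-1})=d(y)\ge2n+2 .
\]
Hence $r\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm2}, ${}^\#\hat{\mathcal{J}}(\Sigma)\ge n\ge[\frac{3n}4]$.
\end{proof}

\end{document}
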